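\documentclass[]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\title{Lecture Hall Theorems, Euler Products and Linear Gap Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We find all partition identities of Euler's type that come from a linear inequality between consecutive parts. Let $\theta\ge1$ and $\delta$ be real numbers, and consider the partitions with parts at least $\mu$ such that
\[
\la_i\ge\theta\la_{i+1}+\delta .
\]
We prove that they are equinumerous with the partitions into parts from a fixed set, or multiset, in five cases only: unrestricted partitions, Euler's theorem, the Rogers--Ramanujan identities, integer ratios, and the limits of the lecture hall theorems of Bousquet-M\'elou and Eriksson. The case $\theta=1$ is the nonexistence theorem of Lehmer and Alder. The case $\delta=0$ gives a converse to the theorem of Bousquet-M\'elou and Eriksson: the partitions with $\la_i>\theta\la_{i+1}$ satisfy such an identity if and only if $\theta+1/\theta$ is an integer. It follows that no family of lecture hall theorems can have any other irrational growth rate.
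\end{abstract}

\section{Introduction}

A {\em partition} $\la=(\la_1,\la_2,\ldots)$ is a finite nonincreasing sequence of positive integers, and its {\em weight} $|\la|$ is the sum of its parts. If a set $P$ of partitions contains the empty one, there are unique integers $a_1,a_2,\ldots$ such that
\begin{equation}
\sum_{\la\in P}q^{|\la|}=\prod_{n\ge1}\frac1{(1-q^n)^{a_n}} .
\label{exps}
\end{equation}
We call them the {\em exponents} of $P$, and we say that $P$ {\em has an Euler product} if none of them is negative. This means that $P$ is equinumerous, weight by weight, with the partitions into parts from a fixed set, where a part may come in several colors.

The oldest examples are defined by differences. Euler's theorem matches distinct parts with odd parts. For $\mu=1,2$, the Rogers--Ramanujan identities match the partitions whose parts are at least $\mu$ and differ by at least $2$ with the partitions into parts congruent to $\pm\mu$ modulo $5$ (see \cite{And}). Lehmer, for $\mu=1$, and Alder showed that this pattern stops there.

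\medskip\noindent
{\bf The Lehmer--Alder Theorem \cite{Leh,Ald}:}
Let $d\ge2$. The partitions whose parts are at least $\mu$ and differ by at least $d$ are not equinumerous with the partitions into parts from any set, unless $d=2$ and $\mu\le2$.

\medskip
Other examples are defined by ratios. For an integer $p\ge2$, put $R_k=1+p+\cdots+p^{k-1}$. Hickerson \cite{Hic} (see also \cite{CS1}) proved that
\begin{equation}
\sum_{\la_i\ge p\la_{i+1}}q^{|\la|}=\prod_{k\ge1}\frac1{1-q^{R_k}} .
\label{hick}
\end{equation}
A much less expected family came from {\em lecture hall partitions}. Given positive integers $s_1,s_2,\ldots$, let $L^{(s)}_n$ be the set of integer sequences with
\[
\frac{\la_1}{s_n}\ge\frac{\la_2}{s_{n-1}}\ge\ldots\ge\frac{\la_n}{s_1}\ge0 .
\]
For $s_i=i$, Bousquet-M\'elou and Eriksson \cite{BME1} found the generating function $1/(q;q^2)_n$, where $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$. This is a finite form of Euler's theorem, and the truncated objects of Corteel and Savage \cite{CS2} give finite forms of its refinements. In \cite{BME2} the same phenomenon was found for other sequences $s$, and letting $n\to\infty$ produced new identities of Euler's type. For $p\ge3$, let
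\[
c_p=\frac{p+\sqrt{p^2-4}}2,\qquad u_0=0,\quad u_1=1,\quad u_{j+1}=pu_j-u_{j-1},\qquad e_j=u_j+u_{j+1}.
\]

\noindent
{\bf The Ratio Theorem \cite{BME2}:}
\begin{equation}
\sum_{\la_i>c_p\la_{i+1}}q^{|\la|}=\prod_{j\ge0}\frac1{1-q^{e_j}} .
\label{bme}
\end{equation}

For instance, the partitions in which consecutive parts have ratio greater than $(3+\sqrt5)/2$ are equinumerous with the partitions into parts $1,4,11,29,\ldots$. Bijective proofs are due to Savage and Yee \cite{SY} and Konan \cite{Kon}, and \cite{Sav} surveys the subject.

Each of these identities is governed by one linear inequality between consecutive parts. Are there any more? As far as we know, the answer was not known for any interval of ratios. It cannot be found by a finite computation, because moving the ratio slightly away from $c_p$ preserves (\ref{bme}) up to arbitrarily high weight. We answer the question for all inequalities of slope at least $1$. (With a smaller slope, the inequality puts no condition on large parts.)

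\medskip\noindent
{\bf The Linear Gap Theorem:}
Let $\theta\ge1$ and $\delta$ be real, and let $\mu$ be a positive integer. Let $P$ be the set of partitions with all parts at least $\mu$ whose consecutive parts satisfy
\[
\la_i\ge\theta\la_{i+1}+\delta ,
\]
or the set defined in the same way by the strict inequality. Then $P$ has an Euler product if and only if it coincides with one of the following sets.
\[
\begin{array}{llll}
 & \text{condition} & \mu & \text{parts in the product}\\ \hline
{\rm (i)} & \la_i\ge\la_{i+1} & \text{any} & n\ge\mu\\
{\rm (ii)} & \la_i\ge\la_{i+1}+1 & \text{any} & \mu\le n<2\mu,\text{ and odd }n>2\mu\\
{\rm (iii)} & \la_i\ge\la_{i+1}+2 & 1,\ 2 & n\equiv\pm\mu\pmod 5\\
{\rm (iv)} & \la_i\ge p\la_{i+1}\ \ (p\ge2) & 1 & R_1,R_2,R_3,\ldots\\
 & \la_i\ge2\la_{i+1} & 2 & 2,\text{ and }3,7,15,31,\ldots\\
{\rm (v)} & \la_i>c_p\la_{i+1}\ \ (p\ge3) & 1 & e_0,e_1,e_2,\ldots
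\end{array}
\]

Setting $\theta=1$ gives the Lehmer--Alder Theorem. Setting $\delta=0$ and $\mu=1$ shows that the ratios in (\ref{bme}) are the only ones possible.

\medskip\noindent
{\bf Converse of the Ratio Theorem:}
For real $\theta\ge1$, the partitions with $\la_i>\theta\la_{i+1}$ have an Euler product if and only if $\theta+1/\theta$ is an integer.

\medskip
The proof exhibits a negative exponent for every set outside the list. Reading the exponents from the first coefficients of a series is an idea of Euler, and a study of low weights also underlies \cite{Leh,Ald}. To reach arbitrarily high weights, we compare $P$ with a set whose exponents are known. Section 2 gives an exact formula for the change in the exponents over a long range after the two sets first differ. In Section 3 we treat the conditions close to those of Rogers and Ramanujan, and we show that every other candidate must begin like (\ref{hick}). Section 4 treats these candidates, using the arithmetic of $c_p$.

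In Section 5 we assemble the proof and return to finite theorems. Beck, Braun, K\"oppe, Savage and Zafeirakopoulos \cite{BBKSZ} considered the positive sequences with $s_0=0$, $s_1=1$ and $s_j=\ell s_{j-1}+bs_{j-2}$, where $b\ne0,-1$. They proved that the generating function of $L_n^{(s)}$ has the form $\prod_{i=1}^n(1-q^{d_i})^{-1}$ for only finitely many $n$. We obtain the same conclusion with no recurrence at all, whenever $s_{n+1}/s_n$ tends to an irrational number $\theta>1$ other than the $c_p$.

\section{Gap Functions}

\subsection{Cores}

Let $\nu\ge1$. A {\em gap function} is a strictly increasing integer function $\ph$ on $\{\nu,\nu+1,\ldots\}$ with $\ph(m)>m$. A {\em $\ph$-partition} has all parts at least $\nu$ and satisfies $\la_i\ge\ph(\la_{i+1})$. Let $F=\sum f_nq^n$ be the generating function of the $\ph$-partitions and let $a_n$ be their exponents. We call $\ph$ {\em positive} if all $a_n\ge0$.

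When $\ph$ is positive, we call $n$ a {\em generator} if $a_n>0$, and we count it $a_n$ times. Thus $f_n$ is $a_n$ plus the number of ways to write $n$ as a sum of smaller generators.

Put $h(m)=m+\ph(m)$. The {\em step} at $m>\nu$ is $h(m)-h(m-1)$. Every step is at least $2$. Summing over the largest part gives
\begin{equation}
(1-q)F=1-q+q^\nu+\sum_{m\ge\nu}q^{h(m)}\sum_{\tau}q^{|\tau|},
\label{count}
\end{equation}
where $\tau$ runs over the partitions for which $(m,\tau)$ is a $\ph$-partition. The terms in which $\tau$ has one part are $q^{h(m)+j}$ with $m\ge\ph(j)$. Those in which $\tau$ has more parts have degree at least $h(\ph(\ph(\nu)))+h(\nu)$. All the numerical values below are read from (\ref{count}).

When $\nu=1$, we write $(1-q)F=\sum g_nq^n$. The numbers $g_n$ are related to the generators $n\ge2$ in the same way as the $f_n$ are related to all generators.

A gap function is {\em balanced} if any two blocks of the same number of consecutive steps have sums differing by at most $1$ (compare \cite{MH}). The functions $\lceil\theta m+\delta\rceil$ and $\lfloor\theta m+\delta\rfloor+1$ have this property, since any $k$ consecutive steps sum to $\lfloor(\theta+1)k\rfloor$ or $\lceil(\theta+1)k\rceil$. A {\em core} is a balanced gap function with $\ph(\nu)\ge\nu+2$. We will see in Section 5 that it is enough to find the positive cores.

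\subsection{The First Deviation}

Let $\ph_0$ be a second gap function with the same $\nu$, which we call the {\em model}. We write $F_0$, $a^0_n$ and $h_0$ for its generating function, exponents and function $h$. Let $\psi(m)$ be the least $j\ge\nu$ with $\ph_0(j)>m$. Then $\psi$ is nondecreasing and $\psi(m)\le m$. For $x\ge\nu$, put
\[
\rho_x=\frac1{F_0}\sum q^{|\la|},
\]
where the sum is over the $\ph_0$-partitions with all parts less than $x$.

\begin{proposition}
We have $\rho_x=1-\sum_{m\ge x}q^m\rho_{\psi(m)}$. In particular,
\[
\rho_x=1-q^x-q^{x+1}-\cdots-q^{x+\psi(x)-1}+O(q^{x+\psi(x)}).
\]
\label{rho}
\end{proposition}
\noindent{\bf Proof.} The $\ph_0$-partitions with largest part $m$ have generating function $q^m\rho_{\psi(m)}F_0$. This gives the first formula, and substituting it into itself gives the second. \hfill$\Box$

\medskip
Suppose that $\ph\ne\ph_0$. Let $M$ be the least integer at which they differ, and put
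\[
N=\min(\ph(M),\ph_0(M)),\qquad d=M+N .
\]
A pair $(r,m)$ is {\em gained} if $\ph(m)\le r<\ph_0(m)$, and {\em lost} if $\ph_0(m)\le r<\ph(m)$. In either case we call it {\em deviating}. Its {\em degree} is $r+m$ and its {\em offset} is $r+m-d$. Every deviating pair has $m\ge M$ and $r\ge N$.

\begin{proposition}
For $n<d$ we have $a_n=a_n^0$. For $0\le t\le N$, the difference $a_{d+t}-a^0_{d+t}$ is the coefficient of $q^t$ in
\[
S=\sum_{(r,m)\ {\rm gained}}q^{r+m-d}\rho_{\psi(m)}-\sum_{(r,m)\ {\rm lost}}q^{r+m-d}\rho_{\psi(m)} .
\]
\label{compare}
\end{proposition}
\noindent{\bf Proof.} All the partitions concerned have distinct parts. If $(\la_i,\la_{i+1})$ is deviating for some $i\ge2$, then $|\la|\ge(N+1)+N+M>d+N$. So up to weight $d+N$, the two families differ exactly in the partitions $(r,m,\tau)$ where $(r,m)$ is deviating and $(m,\tau)$ is a $\ph_0$-partition. Hence
\[
F/F_0\equiv1+q^dS\pmod{q^{d+N+1}} .
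\]
In degrees below $2d$, the exponents of a series $1+O(q^d)$ are equal to its coefficients. Since $d+N<2d$, the result follows. \hfill$\Box$

\medskip
Thus a deviating pair $(r,m)$ changes the exponent in its own degree by $\pm1$. Its other contributions, which we call its {\em tail}, begin in degree $r+m+\psi(m)$. No tail begins before degree $d+\psi(M)$, and $\psi(M)<N$. This gives the following.

\begin{corollary}
Suppose that $n<d+\psi(M)$ and $a_n^0\le0$. If some pair of degree $n$ is lost and none is gained, then $a_n<0$.
\label{loss}
\end{corollary}

\section{Conditions Close to Rogers--Ramanujan}

\subsection{Smallest Part at Least Three}

\begin{proposition}
No core with $\nu\ge3$ is positive.
\label{nu3}
\end{proposition}
\noindent{\bf Proof.} Take the model $\ph_0(m)=m+2$. Then $\ph\ge\ph_0$, so no pair is gained. We have $d=2M+2$, and $\psi(m)=m-1$ for $m>\nu$. If $\ph=\ph_0$, we put $M=\infty$.

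The series $F_0$ is the value at $z=q^\nu$ of
\[
\sum_{k\ge0}\frac{z^kq^{k(k-1)}}{(q;q)_k}=\prod_{k\ge1}\prod_{i\ge0}(1-z^kq^i)^{-b_{k,i}},
\]
where this equation defines the $b_{k,i}$. Comparing the coefficients of $z,\ldots,z^4$ shows that $(1-q)\sum_ib_{k,i}q^i$ equals $1$, $-1$, $q$, $-q-q^3$ for $k=1,2,3,4$. At $q=0$ the left side is $1+z$, so $b_{5,0}=0$. Therefore
\[
a_n^0=\left\{\begin{array}{rl}
1&\text{if }\nu\le n<2\nu\text{ or }3\nu<n\le4\nu,\\
0&\text{if }2\nu\le n\le3\nu\text{ or }4\nu<n\le4\nu+2,\\
-1&\text{if }4\nu+3\le n\le5\nu .
\end{array}\right.
\]

{\em The case $\nu\ge4$.} If $d\le3\nu$, then $a_d=-1$. If $d>4\nu+4$, then $a_{4\nu+4}=-1$. Otherwise $(3\nu-1)/2\le M\le2\nu+1$. In that case $M\ge\nu+2$, so the first step is $2$ and all steps are at most $3$. Thus $(M+2,M)$ is the only lost pair with $m=M$.

Since $4\nu+4\le3M+3$, Proposition \ref{rho} shows that the tail of this pair contributes at most $1$ to $a_{4\nu+4}$. The other tails begin in degree $3M+4$ or later. The lost pair $(2\nu+3,2\nu+1)$ contributes $-1$. Hence $a_{4\nu+4}\le-1$.

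{\em The case $\nu=3$.} If $M=3$, then $a_8=-1$. If $M$ is $5$ or $6$, then $(8,6)$ is lost and $a_{14}<0$ by Corollary \ref{loss}. If $M\ge7$, then $a_{15}=-1$.

So let $M=4$, that is, $h(3)=8$ and $h(4)\ge11$, and suppose that $\ph$ is positive. For $3\le n\le26$,
\[
f_n=1+\#\{m: h(m)\le n\}+\#\{(j,m): m\ge\ph(j),\ h(m)+j\le n\}.
\]
The generators below $11$ are $3,4,5$. The number of partitions of $n$ into these parts is
\[
\begin{array}{c|cccccccccccccc}
n&11&12&13&14&15&16&17&18&19&20&21&22&23&24\\ \hline
&2&3&3&3&4&4&4&5&5&6&6&6&7&8 .
\end{array}
\]
From $f_{12}\ge3$ we get $h(4)\le12$.

Let $h(4)=12$. All steps are then at least $3$, and $f_{15}\ge4$ forces $h(5)=15$. So the steps are $3$ or $4$, and there is no generator from $6$ to $17$. If $h(6)=18$, then $f_{18}=f_{19}=6$, so $18$ and $19$ are generators. This requires $f_{23}\ge9$, but $f_{23}=8$. If $h(6)=19$, then $f_{18}=5$ and $f_{19}=6$, so $19$ is a generator. This requires $f_{24}\ge9$, but $f_{24}=8$.

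Let $h(4)=11$. Then $11$ is a generator, so $f_{15}\ge5$, which forces $h(5)=13$ and $h(6)=15$. We now change the model to $\ph_0(3)=5$ and $\ph_0(m)=m+3$ for $m\ge4$. The coefficients of $F_0$ in degrees $11,\ldots,22$ are
\[
3,\ 3,\ 4,\ 4,\ 5,\ 6,\ 7,\ 8,\ 9,\ 10,\ 12,\ 13,
\]
which gives $a^0_{21}=0$ and $a^0_{22}=-1$. For this model $\ph\ge\ph_0$, $M\ge7$, $d=2M+3$ and $\psi(M)=M-2$. If $M\le9$, then $(12,9)$ is lost and $a_{21}<0$ by Corollary \ref{loss}. Otherwise $a_{22}=-1$. \hfill$\Box$

\subsection{The Rogers--Ramanujan Conditions}

\begin{proposition}
Let $\ph$ be a positive gap function with $\nu\le2$ and $\ph(m)=m+2$ for $\nu\le m\le3$. Then $\ph(m)=m+2$ for all $m$.
\label{rr}
\end{proposition}
\noindent{\bf Proof.} Suppose not, and take the model $\ph_0(m)=m+2$. Its generators are the integers congruent to $\pm\nu$ modulo $5$. We have $M\ge4$ and $d+\psi(M)=3M+1$. No pair is gained, and there is a lost pair in every even degree from $2M+2$ on.

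Let $n$ be the first of these degrees with $a^0_n=0$. Then $n\le2M+4<3M+1$, unless $\nu=1$ and $M\equiv1\pmod5$. In that case $M\ge6$ and $n=2M+6<3M+1$. Corollary \ref{loss} gives $a_n<0$. \hfill$\Box$

\begin{proposition}
A positive core with $\nu=2$ has $\ph(2)=4$ and $\ph(3)\in\{5,6\}$.
\label{nu2}
\end{proposition}
\noindent{\bf Proof.} The generators below $6$ are $2$ and $3$. So $f_6\ge2$, which forces $h(2)=6$. Then $f_7=2$, so $7$ is a generator and $f_9\ge3$. This forces $h(3)\le9$. \hfill$\Box$

\subsection{Smallest Part One}

\begin{proposition}
A positive core with $\nu=1$ has either $\ph(2)=2\ph(1)$ or $\ph(m)=m+2$ for $m\le3$.
\label{nu1}
\end{proposition}
\noindent{\bf Proof.} Let $p=\ph(1)\ge3$, $\alpha=h(1)=p+1$ and $\beta=h(2)$, and let $H$ be the set of values of $h$. By (\ref{count}), for $0<n\le h(p)$ the number $g_n$ is $1$ if $n\in H$ and $0$ otherwise.

We have $h(p)\ge3p-1\ge2\alpha$. So the elements of $H$ below $2\alpha$ are generators, and $2\alpha=h(k)$ for some $k\le p$. If $k=2$, then $\ph(2)=2p$. Suppose from now on that $k\ge3$. Let $\sigma$ be the least step, and let $s=\beta-\alpha\in\{\sigma,\sigma+1\}$.

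{\em Step 1: $h(p)\le2\beta$.} Since $\alpha$ is a generator, every element of $\alpha+H$ up to $h(p)$ lies in $H$. Suppose that $h(p)>2\beta$. Then $2\beta\in H$ and $g_{2\beta}=1$. So $2\beta\notin\alpha+H$, as otherwise $2\beta$ would be a sum of generators in two ways.

Let $n<2\beta<n'$ be consecutive elements of $\alpha+H$. As $n\in H$, we have $n+\sigma\le2\beta<n'\le n+\sigma+1$. Hence $n'=2\beta+1\le h(p)$, and $n'\in H$. This is impossible because steps are at least $2$.

{\em Step 2: twelve candidates.} By Step 1, $(p-k)\sigma\le2s$. Also $\alpha=h(k)-h(1)\ge s+(k-2)\sigma$, so
\[
p-k\ge s+\sigma-4+(k-3)(\sigma-1).
\]
If $\sigma\ge3$, these inequalities force $s=\sigma=k=3$ and $\alpha=6$, so that $H$ begins $6,9,12$.

If $\sigma=2$, let $w$ of the first $k-1$ steps be equal to $3$. Then $\alpha=2(k-1)+w$, and $p-k=k-3+w\le s$. This leaves twelve possibilities for $H\cap[\alpha,2\alpha]$, namely
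\[
(4,6,8),\qquad(5,7,10),\qquad(5,8,10),
\]
and the nine in the table below.

For $0<n\le h(\ph(2))+1$, formula (\ref{count}) shows that $g_n$ is at most the number of elements of $H$ among $n-1$ and $n$. So $g_n\le1$ in this range. Each row of the table gives an $n$ in this range that is a sum of generators in two ways.
\[
\begin{array}{llc}
H\cap[\alpha,2\alpha]&n&h(\ph(2))\ge\\ \hline
6,8,10,12&16=6+10=8+8&16\\
6,9,12&18=6+6+6=9+9&20\\
7,9,11,14&18=7+11=9+9&20\\
7,9,12,14&21=7+7+7=9+12&20\\
7,10,12,14&24=7+7+10=12+12&23\\
8,10,12,14,16&20=8+12=10+10&22\\
8,11,13,16&24=8+8+8=11+13&26\\
8,11,14,16&22=8+14=11+11&26\\
9,12,14,16,18&28=12+16=14+14&28
\end{array}
\]
The last column uses only that steps are at least $2$, except in the fifth row, where we also use $17=\alpha+\beta\in H$. The candidate $(4,6,8)$ is allowed by the statement. It remains to exclude the two with $\alpha=5$, for which all steps are $2$ or $3$.

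{\em Step 3: $H$ begins $5,7,10$.} Here $\ph(1),\ph(2),\ph(3)=4,5,7$. We need $g_{12}\ge1$ and $g_{14}\ge1$, which force $12,14\in H$. Then $g_{13}=1$ and $13$ is a generator, so $g_{20}\ge2$. But $g_{20}=|H\cap[18,20]|$, so $H$ continues $16,18,20$. Now $g_{16}=2$ and $a_{16}=2$. Since $21=7+7+7=5+16$, we need $g_{21}\ge3$. In fact $g_{21}=2$.

{\em Step 4: $H$ begins $5,8,10$.} Here $\ph(1),\ph(2),\ph(3)=4,6,7$.

Let $h(4)=12$. Then $12$ is a generator, so $g_{20}\ge2$, which forces $18,20\in H$. Next $g_{17}\ge1$ rules out $15\in H$, so $H$ continues $14,16,18,20$. The values $g_{12},\ldots,g_{21}$ are
\[
1,\ 1,\ 1,\ 1,\ 1,\ 1,\ 2,\ 1,\ 2,\ 2,
\]
so $14$, $18$ and $21$ are generators. Since $26=5+5+8+8=12+14=8+18=5+21$, we need $g_{26}\ge4$. But $g_{26}=|H\cap[22,26]|\le3$.

Let $h(4)=13$. Then $14$ is a generator, and $g_{15}\ge1$ forces $h(5)=15$. Since $24=8+8+8=5+5+14$, we need $g_{24}=|H\cap[21,24]|\ge2$. The steps begin $3,2,3,2$. By balance they contain neither $2,2,2$ nor $3,3,3$, and they do not contain both $2,2$ and $3,3$. This leaves two continuations:
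\[
\begin{array}{ll}
H\text{ after }15&g_{16},\ldots,g_{23}\\ \hline
17,20,22,24,27&1,1,1,1,1,1,2,2\\
18,21,23,26&1,0,1,1,1,1,1,2 .
\end{array}
\]
In both, $23$ is a generator and $g_{28}\le2$. But $28=5+5+5+5+8=14+14=5+23$. \hfill$\Box$

\section{Conditions Close to a Ratio}

In this section $\nu=1$ and $\ph(1)=p$. The main models are $\ph_0(m)=pm$ and $\ph_0(m)=\lceil c_pm\rceil$, whose generators are given by (\ref{hick}) and (\ref{bme}). In both, each generator is more than twice the previous one. In both, the nonempty partitions with parts at most $p$ are $(1),\ldots,(p)$ and $(p,1)$. Hence
\begin{equation}
\rho_{p+1}=(1-q^{p+2})\prod_{n}(1-q^n),
\label{rhop}
\end{equation}
where $n$ runs over the generators of the model other than $1$. The first of these is $p+1$.

\subsection{Integer Ratios}

\begin{proposition}
Let $\ph$ be a positive gap function with $\ph(1)=p$ and $\ph(2)=2p$. Suppose that either
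\begin{enumerate}
\item $p\ge3$ and $\ph$ is balanced, or
\item $p=2$, $\ph(3)=6$, and the restriction of $\ph$ to $m\ge2$ is balanced.
\end{enumerate}
Then either $\ph(m)=pm$ for all $m$, or else $p\ge3$, $\ph(m)=pm$ for $m<p$, and $\ph(p)=p^2-1$.
\label{int}
\end{proposition}
\noindent{\bf Proof.} Take the model $\ph_0(m)=pm$, for which $\psi(m)=\lfloor m/p\rfloor+1$, and suppose that $\ph\ne\ph_0$. Put $L=M-2$ in case (1) and $L=M-3$ in case (2), so that $L\ge1$. Within the balanced range, the step at $M$ is preceded by $L$ steps equal to $p+1$.

By balance, $\ph(M)=pM+\epsilon$ with $\epsilon=\pm1$, and every step is $p+1$ or $p+1+\epsilon$. Moreover, no $L$ consecutive steps contain two of the latter. Hence for each $k\ge0$ there is a deviating pair with $m=M+k$ and offset $k(p+1)$. Every other deviating pair has offset at least $(p+1)L+\epsilon$.

\smallskip
{\em Losses: $\epsilon=1$.} Here $d=(p+1)M$ and $a_d=a_d^0-1$, so $d$ is one of the $R_k$. As $R_k$ is divisible by $p+1$ only for even $k$, we get $M=p^2+1$ or $M\ge p^4+p^2+1$. In the second case $\psi(M)>p+1$, and Corollary \ref{loss} gives $a_{d+p+1}<0$.

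Let $M=p^2+1$. Then $(p+1)L+1>p^2+p$. The value $\psi(M+k)$ is $p+1$ for $k\le p-2$, and it is $p+2$ for $k=p-1,p$. Also $\rho_{p+2}=\rho_{p+1}+q^{p+1}+O(q^{p+2})$. By (\ref{rhop}), modulo $q^{p^2+p+1}$,
\[
-S\equiv\rho_{p+1}\sum_{k=0}^pq^{k(p+1)}+q^{p^2+p}\equiv1-q^{p+2}+q^{p^2+p}.
\]
So $a_{d+p^2+p}=-1$.

\smallskip
{\em Gains: $\epsilon=-1$.} Here $d=(p+1)M-1$. If $M<p$, then $\psi(M)=1$ and $R_2<d+1<R_3$, so $a_{d+1}=-1$. The case $M=p$ is the exception in the statement.

Let $M>p$ and $M\ne p^2$. Put $x=\psi(M)\ge2$ and $y=\psi(x)$, and consider the offsets $t$ with $x\le t<x+\min(y,3)$. They satisfy $t<(p+1)L-1$. Indeed, $t\le M/p+3$, which suffices except when $p=2$ and $M=5$, and there $t\le4<5$. The only tail that reaches these offsets is that of the first pair. By Propositions \ref{rho} and \ref{compare}, we get $a_{d+t}=-1$ unless $p+1$ divides $t$ or $d+t$ is a generator of the model. Each of these exceptions occurs for at most one of our offsets.

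If $y\ge3$, there are three offsets, so we are done. If $y=1$, then $x<p$ and $R_3<d+x<R_4$, so $t=x$ is not an exception. If $y=2$, then $p\le x<2p$. For both offsets to be exceptions, one must be $p+1$. The other, $t=p$ or $t=p+2$, must then satisfy
\[
d+t=R_4=(p+1)(p^2+1),
\]
because $R_3<d+t<R_5$. This forces $t=p+2$ and $M=p^2$, which we have excluded.

Let $M=p^2$ and $p\ge3$. Then $(p+1)L-1>R_3$, and $\psi(M+k)=p+1$ for $k<p$. By (\ref{rhop}), modulo $q^{R_3+1}$,
\[
S\equiv\rho_{p+1}\sum_{k=0}^pq^{k(p+1)}\equiv(1-q^{p+2})(1-q^{R_3}).
\]
Since $R_4<d+R_3<R_5$, we get $a_{d+R_3}=-1$.

\smallskip
{\em The remaining case $p=2$, $M=4$.} Now $\ph$ begins $2,4,6,7$, and $\ph(5)$ is $8$ or $9$.

Let $\ph(5)=9$. Here $d=11$ and $N=7$. The gained pairs of degree at most $18$ are $(7,4)$, $(9,5)$, $(11,6)$, and possibly $(10,6)$ and $(11,7)$. We have $\rho_3=1-q^3-q^4+O(q^8)$ and $\rho_4=1+O(q^4)$. So $a_{18}=-1$ unless $(11,7)$ is gained. In that case $h$ begins $3,6,9,11,14,16,18$, and balance forces $h(8)=21$. Then $g_{11},\ldots,g_{22}$ are
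\[
1,\ 1,\ 1,\ 2,\ 1,\ 2,\ 2,\ 2,\ 3,\ 2,\ 3,\ 3 .
\]
The generators below $22$ are $1,3,7,11,16,19$, and $a_{22}=-1$.

Let $\ph(5)=8$. We change the model to $\ph_0(1)=2$, $\ph_0(2)=4$ and $\ph_0(m)=m+3$ for $m\ge3$. The coefficients of $(1-q)F_0$ in degrees $11,\ldots,22$ are
\[
1,\ 1,\ 2,\ 2,\ 2,\ 2,\ 2,\ 3,\ 3,\ 3,\ 4,\ 4,
\]
which gives $a^0_{17}=a^0_{21}=0$ and $a^0_{22}=-1$. For this model $\ph\ge\ph_0$, $M\ge6$ and $d+\psi(M)=3M+1$. Corollary \ref{loss} gives $a_{17}<0$ if $M\le7$, and $a_{21}<0$ if $M$ is $8$ or $9$. Otherwise $a_{22}=-1$. \hfill$\Box$

\subsection{The Lecture Hall Ratios}

Fix $p\ge3$ and write $c=c_p$. Then $c+1/c=p$, and $c\ge(3+\sqrt5)/2$ gives
\begin{equation}
2c^{-1}+c^{-2}+c^{-3}<1 .
\label{small}
\end{equation}
From $u_j=(c^j-c^{-j})/(c-c^{-1})$ we get
\begin{equation}
u_j/c=u_{j-1}+c^{-j}\qquad(j\ge1).
\label{uj}
\end{equation}
The model is now
\[
\ph_0(m)=\lceil cm\rceil=pm-D_0(m),\qquad D_0(m)=\lfloor m/c\rfloor ,
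\]
and $\psi(m)=D_0(m)+1$. By (\ref{uj}), its generators other than $1$ are the numbers $e_j=h_0(u_j)$ for $j\ge1$.

Each step of the model is $p+1$ or $p$. We say that there is a {\em drop} at $m$ if the step at $m$ is $p$. The drops of the model are at the integers $\lceil kc\rceil$, that is, at
\[
p,\ 2p,\ \ldots,\ p^2-p,\ p^2-1,\ p^2+p-1,\ \ldots,
\]
and consecutive ones are at most $p$ apart.

\begin{proposition}
Let $\ph$ be a positive core with $\ph(m)=pm$ for $m<p$ and $\ph(p)=p^2-1$. Then $\ph=\ph_0$.
\label{quad}
\end{proposition}
\noindent{\bf Proof.} Both $p$ and $p+1$ occur as steps of $\ph$, so there are no other steps. Thus $\ph(m)=pm-D(m)$, where $D(m)$ is the number of drops of $\ph$ up to $m$. Suppose that $\ph\ne\ph_0$. Then $M>p$ and $D(M)=D_0(M)\pm1$. Put $x=\psi(M)\ge2$. A deviating pair with $m=M+k$ has offset at least $pk$.

If $M>2p$, then $\ph$ has drops at $p$ and $2p$ and none between. Balance then gives
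\begin{equation}
\begin{array}{c}
\text{two drops of $\ph$ are at least $p-1$ apart, and}\\
\text{any $p+1$ consecutive steps of $\ph$ contain a drop.}
\end{array}
\label{drops}
\end{equation}

{\em Gains: $D(M)=D_0(M)+1$.} Here $d=h_0(M)-1$. If $x<p$, only the first pair contributes at offset $x$. Moreover $d+x$ lies strictly between $h_0(M)$ and $h_0(M+1)$, so it is not a generator of the model. Hence $a_{d+x}=-1$.

Let $x\ge p$, so that $\psi(x)\ge2$. Then $M\ge(p-1)c$, which gives $M\ge p^2-p\ge2p$. Since $M$ is not a drop of the model, $M>2p$. By (\ref{drops}), the last drop before $M$ is at $M-p+1$ or earlier. So the model has a drop at $M+1$, and
\[
D(M-1)=D_0(M+1)-1\le(M+1)/c-1 .
\]

The tail of the first pair contributes $-1$ at the offsets $x$ and $x+1$, and no other tail reaches them. A gained pair at one of these offsets has $m=M+k$ with
\[
1\le k\le(x+1)/p\le M/7+2/3 .
\]
As $M\ge2p+1\ge7$, this implies $p+k+1<M$. We may therefore compare the steps at $M,\ldots,M+k$ with those at $p+1,\ldots,p+k+1$, where $\ph$ follows the model. By balance and (\ref{uj}),
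\[
D(M+k)-D(M-1)\le1+D_0(p+k+1)-D_0(p)\le1+c^{-2}+(k+1)/c .
\]
Hence
\[
D(m)\le m/c+2c^{-1}+c^{-2}.
\]

By (\ref{small}), this gives $D(m)\le D_0(m)+1$. If $m=u_j$, then $j\ge3$, and (\ref{small}) and (\ref{uj}) give $D(m)\le D_0(m)$. So the gained pairs in question have degrees $h_0(m)-1$, with $m$ not among the $u_j$. The generators of the model are the numbers $h_0(u_j)$. Since the steps of $h_0$ are at least $3$, no two of all these numbers are consecutive. One of $d+x$ and $d+x+1$ is therefore neither a generator of the model nor the degree of a gained pair. Its exponent is negative.

\smallskip
{\em Losses: $D(M)=D_0(M)-1$.} Here $d=h_0(M)$ and $a_d=a_d^0-1$. So $M=u_j$ for some $j\ge3$, and $x=u_{j-1}+1$. The model has no generator between $d$ and $2d$. It is thus enough to find a negative coefficient of $S$ at an offset $t$ with $0<t\le N=u_{j+1}$.

Let $j=3$, so that $M=p^2-1$. By (\ref{drops}), the next drop of $\ph$ is at $M+1+\eta$ with $\eta\in\{0,1\}$, and the one after it is at $M+p$ or later. The next drop of the model is at $M+p$. So there is one lost pair for each $m$ from $M$ to $M+\eta$, with $\psi(m)=p+1$. There is no deviating pair for $M+\eta<m<M+p$, and no gained pair for $m=M+p$.

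Since $h_0(M+p)-d=e_2=p^2+p-1$, all gained pairs and all other tails begin at offset $e_2+p>3p+4$ or later. Up to offset $3p+4$, the series $-S$ is therefore coefficientwise at least
\[
(1+\eta q^{p+1})\rho_{p+1}=(1+\eta q^{p+1})(1-q^{p+1})(1-q^{p+2})(1-q^{e_2})\cdots .
\]
The coefficient of $q^t$ in this product is $1$ for $t=2p+3+\eta(p+1)$. So $a_{d+t}<0$.

Let $j\ge4$. By (\ref{small}) and (\ref{uj}), $\psi(x)=\psi(x+1)=y$, where $y=u_{j-2}+1$, and $\psi(y)=u_{j-3}+1\ge2$. Iterating Proposition \ref{rho},
\[
\rho_x=1-\sum_{m\ge x}q^m+\sum_{m\ge x}\ \sum_{m'\ge\psi(m)}q^{m+m'}+O(q^{x+y+2}).
\]
So for $t=x+y+1$, the coefficient of $q^t$ in $\rho_x$ is $-1+2=1$.

We claim that no gained pair has offset at most $t$. Such a pair would have $m=M+k$ with $1\le k\le t/p\le u_{j-1}$. For these $k$,
\begin{equation}
D_0(u_{j-1}+k)=D_0(u_{j-1})+D_0(k).
\label{additive}
\end{equation}
Otherwise, by (\ref{uj}), some integer $r$ would satisfy $0<r-k/c\le c^{1-j}$. The nonzero integer $r^2-prk+k^2=(r-k/c)(r-ck)$ would then have absolute value less than $c^{1-j}(c-c^{-1})u_{j-1}<1$, which is absurd. Since $u_{j-1}+k<M$, balance and (\ref{additive}) give
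\[
D(M+k)\le D(M)+D_0(k)+1=D_0(M)+D_0(k)\le D_0(M+k).
\]
This proves the claim.

If a lost pair has offset strictly between $0$ and $x$, we are done by Corollary \ref{loss}. If not, the tails of all pairs but the first begin at offset $2x>t$ or later. Then $a_{d+t}\le-1$. \hfill$\Box$

\section{The Classification and Lecture Hall Limits}

\subsection{Proof of the Linear Gap Theorem}

\begin{theorem}
The positive cores are:
\begin{itemize}
\item $\ph(m)=m+2$, with $\nu=1$ or $\nu=2$;
\item $\ph(m)=2m$, with $\nu=2$;
\item $\ph(m)=pm$ and $\ph(m)=\lceil c_pm\rceil$, with $p\ge3$ and $\nu=1$.
\end{itemize}
\label{cores}
\end{theorem}
\noindent{\bf Proof.} Given a gap function with $\nu=2$, we may extend it by $\ph(1)=2$. This multiplies $F$ by $1+q=(1-q^2)/(1-q)$. It changes $(a_1,a_2)$ from $(0,1)$ to $(1,0)$ and leaves the other exponents alone. With this remark, the listed cores are positive by the Rogers--Ramanujan identities, (\ref{hick}) and (\ref{bme}).

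Conversely, let $\ph$ be a positive core. By Proposition \ref{nu3}, $\nu\le2$.

Let $\nu=2$. By Proposition \ref{nu2}, $\ph(2)=4$ and $\ph(3)$ is $5$ or $6$. If $\ph(3)=5$, Proposition \ref{rr} applies. If $\ph(3)=6$, we extend $\ph$ as above, and Proposition \ref{int} gives $\ph(m)=2m$.

Let $\nu=1$. By Proposition \ref{nu1}, either Proposition \ref{rr} applies or $\ph(2)=2\ph(1)$. In the second case we conclude by Propositions \ref{int} and \ref{quad}. \hfill$\Box$

\medskip\noindent
{\bf Proof of the Linear Gap Theorem.} The products in (i) and (ii) are $\prod_{m\ge\mu}(1-q^m)^{-1}$ and $\prod_{m\ge\mu}(1-q^{2m})/(1-q^m)$. The others are the known identities used in Theorem \ref{cores}.

Conversely, suppose that $P$ has an Euler product. Its defining condition is $\la_i\ge\ph(\la_{i+1})$, where $\ph(m)$ is
\[
\max(m,\lceil\theta m+\delta\rceil)\qquad\text{or}\qquad\max(m,\lfloor\theta m+\delta\rfloor+1).
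\]
The gap $\ph(m)-m$ is nondecreasing. If it never exceeds $1$, then $\theta=1$, the gap is constant, and we are in case (i) or (ii).

Otherwise, let $\nu\ge\mu$ be least with $\ph(\nu)\ge\nu+2$. The restriction of $\ph$ to $m\ge\nu$ is a core. Let $F$ be its generating function. For $\mu\le m<\nu$, the condition only says whether the part $m$ may be repeated. So the generating function of $P$ is $F$ times factors $1/(1-q^m)$ or $1+q^m$ with $m<\nu$. These factors have no positive exponent in degrees $n\ge\nu$. The exponents of $F$ vanish for $n<\nu$. Hence the core is positive, and it is listed in Theorem \ref{cores}.

If $\nu=\mu$, we are in case (iii), (iv) or (v). If not, then $\mu=1$ and $\nu=2$. The core cannot be $m+2$, since that would force $\theta=1$ and $\ph(1)=3$. So it is $2m$, which forces $\theta=2$ and $\ph(1)=2$. This is case (iv) with $p=2$. \hfill$\Box$

\medskip
The Converse of the Ratio Theorem follows. The function $\lfloor\theta m\rfloor+1$ defines a set in the list exactly when $\theta=1$ or $\theta=c_p$, that is, when $\theta+1/\theta$ is an integer. In the same way, the partitions with $\la_i\ge\theta\la_{i+1}$ have an Euler product exactly when $\theta$ or $\theta+1/\theta$ is an integer.

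\subsection{Growth Rates of Lecture Hall Theorems}

\begin{theorem}
Let $s_1,s_2,\ldots$ be positive integers such that $s_{n+1}/s_n$ tends to an irrational number $\theta>1$. Suppose that for infinitely many $n$ there are positive integers $d_1,\ldots,d_n$ with
\[
\sum_{\la\in L_n^{(s)}}q^{\la_1+\cdots+\la_n}=\prod_{i=1}^n\frac1{1-q^{d_i}} .
\]
Then $\theta=c_p$ for some $p\ge3$.
\label{limit}
\end{theorem}
\noindent{\bf Proof.} Fix $K$. In an element of $L_n^{(s)}$ of weight at most $K$, the nonzero entries come first, and there are at most $K$ of them. For large $n$, the ratios $s_{n-i+1}/s_{n-i}$ with $i\le K$ are closer to $\theta$ than is any fraction with numerator and denominator at most $K$.

So for large $n$, the elements of $L_n^{(s)}$ of weight at most $K$ are the partitions with $\la_i>\theta\la_{i+1}$, padded with zeros. The two generating functions then have the same exponents up to $K$, and by hypothesis these are nonnegative. As $K$ is arbitrary, the Converse of the Ratio Theorem applies. \hfill$\Box$

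\medskip
Every $c_p$ does occur, for the sequence $s_n=u_n$, by \cite{BME2}. Theorem \ref{limit} excludes, for example, every positive linear recurrence sequence whose ratios tend to a cubic irrational, whatever its order and initial values.

\section{Conclusion}

Among linear gap conditions, the Rogers--Ramanujan identities have no analogue of slope greater than $1$. Euler's theorem has two kinds of analogue, the elementary ones with integer ratio and those obtained from lecture hall partitions. Beyond the known product formulas, the proof used only the balance of the gap function and the comparison formula of Proposition \ref{compare}.

Three questions are not settled here.
\begin{enumerate}
\item The $(k,\ell)$-lecture hall theorem of \cite{BME2} has limits in which two ratios alternate. We have not treated conditions that depend on the position of the parts, where deviations at different positions can cancel.
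\item Theorem \ref{limit} concerns infinite families with an irrational growth rate. It does not classify the finite sequences $s$ whose generating function is a product.
\item We have shown that outside the list some exponent is negative. Are the exponents then always unbounded? A positive answer would also rule out identities with overpartitions or with distinct parts on the product side.
\end{enumerate}

\end{document}
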